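\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}{\overline}

\begin{document}

\title{A Short Count of the Subrings of $\Z^n$ of Small Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_n(k)$ count the subrings of index $k$ in $\Z^n$. Atanasov, Kaplan, Krakoff, and Menzel found formulas for $f_n(p^6)$, $f_n(p^7)$, and $f_n(p^8)$. We give a short, self-contained proof of these formulas for every $n$ and every prime $p$. Its main step is the evaluation of one Gram determinant.
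\end{abstract}

\subjclass[2010]{Primary 20E07; Secondary 11H06, 11M41}
\keywords{Subrings, Lattices, Cotype, Zeta functions of groups and rings}

\maketitle

\section{Introduction}

Our purpose is to give a simple proof of the formulas for the number of subrings of $\Z^n$ of index $p^6$, $p^7$, and $p^8$. We first state the formulas, and then explain how they have been proved before.

\subsection{Subrings of Small Index}

Give $\Z^n$ its coordinatewise product. All subrings are required to have finite index and to contain $\one=(1,\ldots,1)$. Write $f_n(k)$ for the number of subrings of index $k$. This function is multiplicative in $k$, and Liu computed it at the prime powers $p^e$ with $e\le5$ \cite{Liu}. The next three cases are the following theorem of Atanasov, Kaplan, Krakoff, and Menzel.

\begin{thm}\cite[Theorem 1.3]{AKKM}\label{main}
For every $n\ge1$ and every prime $p$,
{\footnotesize
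\begin{align*}
f_n(p^6)={}&\tbinom n2+(p^2+4p+1)\tbinom n3+(p^3+14p^2+p+16)\tbinom n4\\
&+(p^4+11p^3+2p^2+81p+41)\tbinom n5+(p^4+p^3+131p^2+111p+226)\tbinom n6\\
&+(21p^3+56p^2+616p+743)\tbinom n7+(210p^2+770p+2639)\tbinom n8\\
&+(1260p+6958)\tbinom n9+14175\tbinom n{10}+17325\tbinom n{11}+10395\tbinom n{12},\\[1ex]
f_n(p^7)={}&\tbinom n2+(3p^2+4p+1)\tbinom n3+(10p^3+12p^2+p+19)\tbinom n4\\
&+(15p^4+21p^3+16p^2+121p+51)\tbinom n5\\
&+(p^6+p^5+17p^4+17p^3+392p^2+206p+326)\tbinom n6\\
&+(p^5+22p^4+288p^3+379p^2+1618p+1219)\tbinom n7\\
&+(28p^4+84p^3+2324p^2+3640p+5279)\tbinom n8\\
&+(378p^3+1638p^2+11298p+18600)\tbinom n9+(3150p^2+15750p+58800)\tbinom n{10}\\
&+(17325p+143605)\tbinom n{11}+252945\tbinom n{12}+270270\tbinom n{13}+135135\tbinom n{14},\\[1ex]
f_n(p^8)={}&\tbinom n2+(4p^2+4p+1)\tbinom n3+(p^4+26p^3+9p^2+p+22)\tbinom n4\\
&+(p^5+77p^4-13p^3+52p^2+161p+61)\tbinom n5\\
&+(16p^6+31p^5+22p^4+187p^3+702p^2+301p+441)\tbinom n6\\
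&+(p^8+p^7+2p^6+23p^5+339p^4+1080p^3+1206p^2+3074p+1800)\tbinom n7\\
&+(29p^6+29p^5+652p^4+1093p^3+9374p^2+9073p+8933)\tbinom n8\\
&+(36p^5+498p^4+6420p^3+15324p^2+39810p+37201)\tbinom n9\\
&+(630p^4+3150p^3+46200p^2+103320p+148551)\tbinom n{10}\\
&+(6930p^3+41580p^2+243705p+510730)\tbinom n{11}\\
&+(51975p^2+329175p+1474165)\tbinom n{12}+(270270p+3258255)\tbinom n{13}\\
&+5045040\tbinom n{14}+4729725\tbinom n{15}+2027025\tbinom n{16}.
\end{align*}}
\end{thm}

\subsection{Motivation: The Earlier Proofs}

Following Liu, one reduces the problem to finding the number $g_n(p^e)$ of \emph{irreducible} subrings of index $p^e$, those whose image in $\F_p^n$ is $\F_p\one$. The proof in \cite{AKKM} takes $g_3$ and $g_4$ from Liu's generating functions. For larger $n$ it sorts Hermite normal forms by their diagonals and solves a system of congruences for each. Apart from two infinite families, $32$ diagonals are treated individually, and for $26$ of them the calculation is not printed. Isham \cite{Isham} applied the same method to $g_n(p^{n+2})$, and Mishra and Ray \cite{MR} applied it to $f_n(p^9)$.

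The work closest to ours is that of Blas Pereda and Sulca \cite{BPS}, who sort subrings by cotype. They express the resulting generating series as weighted sums of $p$-adic integrals, and evaluate these with the help of point counts for two systems of equations over the residue field. They obtain $g_n(p^e)$ for $e\le n+3$, the cotype zeta function for $n=4$ conjectured by Chinta \cite[Appendix]{IK}, and $f_n(p^9)$, correcting formulas in \cite{Isham,MR}. Their results contain Theorem \ref{main} and go beyond it.

We also sort by cotype, but count directly. The new ingredient is Lemma \ref{gram}. For the two main families of cotypes, closure under multiplication says that a bilinear form vanishes modulo a power of $p$. The determinant of that form shows that at most four coordinates are involved, whatever the value of $n$. The only equation over $\F_p$ that we then have to solve is $c_3\xi_3^2+c_4\xi_4^2=0$. We use no Hermite normal forms, no integrals, and none of the known zeta functions for $n\le4$, and the prime $2$ needs no separate treatment.

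The preliminary steps are known, and we include their short proofs. Lemma \ref{split} is due to Liu \cite[Theorem 3.4]{Liu}. Lemma \ref{rescale} appears in Ray \cite[Lemma 2.1]{Ray}. Lemma \ref{fibre} is a standard step in counting subgroups of a given type (see \cite{Butler}); its case of exponent $p^2$, together with the criterion we use for that case, is \cite[Lemma 2.2]{Ray}. Proposition \ref{easy}(1) is a form of an observation of Brakenhoff \cite[Lemma 5.10]{Brak}.

\subsection{Outline of the Paper}

Section \ref{sec2} replaces irreducible subrings by what we call admissible lattices. Section \ref{sec3} lists the values of $g_n(p^e)$ for $e\le8$, deduces Theorem \ref{main} from them, and then proves them. Section \ref{sec4} raises a question about larger $e$.

\section{Irreducible Subrings and Admissible Lattices}\label{sec2}

Fix a prime $p$ and put $\Lambda=\Z_p^n$. Subrings of index $p^e$ in $\Z^n$ and in $\Lambda$ both correspond to subrings of that index in $(\Z/p^e\Z)^n$, so we work in $\Lambda$. A bar denotes the image in $\F_p^n$. We write $\binom mj_p$ for the number of $j$-dimensional subspaces of $\F_p^m$, and $[m]=\binom m1_p=1+p+\cdots+p^{m-1}$.

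\subsection{Splitting into Irreducible Factors}

\begin{lemma}\label{split}
Every subring of $\F_p^n$ consists of the vectors that are constant on the blocks of a unique partition of $\{1,\ldots,n\}$. If $R\subseteq\Lambda$ is a subring, then $R$ is a product of irreducible subrings of $\Z_p^I$, where $I$ runs over the blocks belonging to $\ov R$.
\end{lemma}

\begin{proof}
Given a subring $S\subseteq\F_p^n$, put $i$ and $j$ in the same block when $x_i=x_j$ for all $x\in S$. The element $\prod_{x\in S}\bigl(\one-(x-x_i\one)^{p-1}\bigr)$ of $S$ is the indicator vector of the block of $i$. This proves the first claim. If $x\in R$ reduces to the indicator vector of a block, then $x^{p^N}$ converges to that indicator vector in $\Lambda$. Since $R$ is closed, it contains these idempotents, and they split $R$ as stated.
\end{proof}

Put $G_n=\sum_e g_n(p^e)t^e$, so that $G_1=1$. Lemma \ref{split} gives
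\begin{equation}\label{partitions}
\sum_{e\ge0}f_n(p^e)t^e=\sum_{\mathcal P}\prod_{I\in\mathcal P}G_{|I|},
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\ldots,n\}$.

\subsection{Counting Lattices by Cotype}

Let $n\ge2$. By a \emph{lattice} we mean a submodule $L\subseteq\Lambda$ of finite index that contains $\one$. Put
\[
L'=\{x\in\Lambda: px\in L\}.
\]
The \emph{cotype} of $L$ is the sequence $\lambda=(\lambda_1\ge\cdots\ge\lambda_{n-1}\ge0)$ with $\Lambda/L\cong\bigoplus_i\Z/p^{\lambda_i}\Z$. We omit zero parts, and write $1^r$ for $r$ parts equal to $1$. Since $\Lambda/L'\cong p(\Lambda/L)$, the cotype of $L'$ is obtained by lowering each nonzero part by one. The codimension of $\ov L$ is the number of nonzero parts. Hence the cotype of $L'$ and the dimension of $\ov L$ together determine $\lambda$.

\begin{definition}
A lattice $L$ is \emph{admissible} if $xy\in L'$ for all $x,y\in L$. Let $A_n(\lambda)$ be the number of admissible lattices of cotype $\lambda$.
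\end{definition}

\begin{lemma}\label{rescale}
We have $g_n(p^e)=\sum_\lambda A_n(\lambda)$, where $\lambda$ runs over the partitions of $d=e-(n-1)$ into at most $n-1$ parts.
\end{lemma}

\begin{proof}
The map $L\mapsto R=\Z_p\one+pL$ is a bijection from all lattices to the lattices with $\ov R=\F_p\one$, and its inverse is $R\mapsto R'$. It multiplies the index by $p^{n-1}$. The lattice $R$ is a ring exactly when $p^2xy\in R$ for all $x,y\in L$, which says that $pxy\in R'=L$.
\end{proof}

We will count lattices $L$ through the pairs $(L',\ov L)$.

\begin{lemma}\label{fibre}
Let $M$ be a lattice, let $c$ be the codimension of $\ov M$, and let $U$ be a subspace with $\one\in U\subseteq\ov M$. Exactly $p^{c(\dim U-1)}$ lattices $L$ satisfy $L'=M$ and $\ov L=U$.
\end{lemma}

\begin{proof}
The condition $L'=M$ says that $L\subseteq M$ and $L\cap p\Lambda=pM$. So we are counting the subspaces $L/pM$ of $M/pM$ that contain the class of $\one$ and map isomorphically onto $U$ under $M/pM\to\ov M$. This surjection has a kernel of dimension $c$. Extend $\one$ to a basis of $U$. Each of the other basis vectors has $p^c$ lifts, and these may be chosen freely.
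\end{proof}

Lattices of cotype $(1^j)$ correspond to subspaces of codimension $j$ in $\F_p^n/\F_p\one$. Combining this with Lemma \ref{fibre}, we find that there are
\begin{equation}\label{all}
\tbinom{n-1}{j}_p\ \text{ lattices of cotype }(1^j)\qquad\text{and}\qquad p^{n-2}[n-1]\ \text{ of cotype }(2).
\end{equation}

\section{Counting the Subrings of Index at Most $p^8$}\label{sec3}

\subsection{Statement of the Irreducible Counts}

\begin{thm}\label{gthm}
Let $n\ge2$. Then $g_n(p^e)=0$ for $e<n-1$, and
\[
g_n(p^{n-1})=1,\qquad g_n(p^n)=[n-1],\qquad g_n(p^{n+1})=\tbinom n2p^{n-2}+\tbinom{n-1}2_p.
\]
Also $g_2(p^e)=1$ for all $e\ge1$. The other values with $e\le8$ are
{\small
\begin{align*}
g_3(p^5)&=4p+1, & g_4(p^7)&=10p^3+12p^2+p+1,\\
g_3(p^6)&=p^2+4p+1, & g_4(p^8)&=p^4+26p^3+9p^2+p+1,\\
g_3(p^7)&=3p^2+4p+1, & g_5(p^7)&=15p^4+21p^3+6p^2+p+1,\\
g_3(p^8)&=4p^2+4p+1, & g_5(p^8)&=p^5+77p^4-13p^3+12p^2+p+1,\\
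g_4(p^6)&=p^3+14p^2+p+1, & g_6(p^8)&=16p^6+31p^5+22p^4+22p^3+2p^2+p+1.
\end{align*}}
\end{thm}

Passing from here to the main theorem takes only arithmetic, which we arrange so that it can be checked by hand.

\begin{proof}[Proof of Theorem \ref{main}]
Let $D_j$ be the sum of $\prod_{I\in\mathcal P}G_{|I|}$ over the partitions $\mathcal P$ of a $j$-element set in which every block has at least three elements. In \eqref{partitions}, choose first the $j$ points that do not form singleton blocks, and then the $i$ blocks of size two. This shows that $f_n(p^e)$ is the coefficient of $t^e$ in $\sum_j\binom njC_j$, where
\begin{equation}\label{Cj}
C_j=\sum_{0\le2i\le j}\frac{j!}{2^i\,i!\,(j-2i)!}\,G_2^{\,i}D_{j-2i}.
\end{equation}
Here $G_2=t/(1-t)$, so $G_2^{\,i}=\sum_{u\ge i}\binom{u-1}{i-1}t^u$ for $i\ge1$. We have $D_0=1$, $D_1=D_2=0$, and $D_j=G_j$ for $j=3,4,5$. A partition of $j$ points into $b$ blocks contributes a multiple of $t^{j-b}$. Thus, modulo $t^9$, we have $D_j\equiv0$ for $j>12$ and $C_j\equiv0$ for $j>16$, while Theorem \ref{gthm} gives
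{\footnotesize
\begin{align*}
D_6&=G_6+10G_3^2\\
&\equiv10t^4+(20p+21)t^5+(p^4+p^3+11p^2+81p+31)t^6\\
&\quad+(p^6+p^5+17p^4+2p^3+62p^2+161p+41)t^7\\
&\quad+(16p^6+31p^5+22p^4+22p^3+192p^2+241p+51)t^8,\\
D_7&=G_7+35G_4G_3\\
&\equiv35t^5+(35p^2+70p+71)t^6+(p^5+p^4+36p^3+316p^2+211p+106)t^7\\
&\quad+(p^8+p^7+2p^6+23p^5+3p^4+387p^3+912p^2+386p+141)t^8,\\
D_8&=G_8+56G_5G_3+35G_4^2\\
&\equiv91t^6+(56p^3+126p^2+182p+183)t^7\\
&\quad+(p^6+p^5+148p^4+799p^3+820p^2+477p+274)t^8,\\
D_9&=G_9+84G_6G_3+126G_5G_4+280G_3^3\\
&\equiv280t^6+(840p+1050)t^7+(84p^4+210p^3+1176p^2+4620p+2101)t^8,\\
D_{10}&\equiv120G_7G_3+210G_6G_4+126G_5^2+2100G_4G_3^2\equiv2100t^7+(2100p^2+6300p+6756)t^8,\\
D_{11}&\equiv4620G_5G_3^2+5775G_4^2G_3\equiv10395t^8,\\
D_{12}&\equiv15400G_3^4\equiv15400t^8.
\end{align*}}%
Substituting in \eqref{Cj} and reading off the coefficients of $t^6$, $t^7$, and $t^8$ gives the three formulas. For instance, the coefficient of $t^6$ in $C_8=D_8+28G_2D_6+210G_2^2D_4+105G_2^4$ is
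\[
91+28(20p+31)+210(p^2+p+3)+1050=210p^2+770p+2639.\qedhere
\]
\end{proof}

\subsection{Strategy: Sorting by Cotype}

Two propositions cover all the cotypes that we need. Their proofs are in Section \ref{details}.

\begin{prop}\label{easy}
\leavevmode
\begin{enumerate}
\item If $\lambda_1\le2\lambda_{n-1}+1$, then $A_n(\lambda)$ is the number of all lattices of cotype $(\lambda_i-\lambda_{n-1})_i$. In particular, $A_n(1^d)=\binom{n-1}d_p$.
\item For $n\ge3$, $A_n(2,1^{n-3})=p[n-1][n-3]+(2^{n-1}-1)p^{n-2}$.
\item For $n\ge3$, $A_n(2,2)=\bigl(\binom n3+3\binom n4\bigr)p^{2(n-3)}$.
\item $A_4(3,2)=7p^2(p+1)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{hook}
Let $k\ge2$. Then $A_n(k)=\binom n2p^{n-2}$, and for $n\ge3$,
\begin{equation}\label{k1}
A_n(k,1)=p^{n-3}\Bigl(\tbinom n2[n-2]+\tbinom n3\alpha_k+\tbinom n4\beta_k\Bigr),
\end{equation}
where
\[
\alpha_k=\begin{cases}p^{k-2}(p+1)-3&\text{if }k\le3,\\ 3(p^2-1)&\text{if }k\ge4,\end{cases}
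\qquad
\beta_k=\begin{cases}p^2-2p+3&\text{if }k=2,\\ 6(p-1)^2&\text{if }k\ge3.\end{cases}
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{gthm}]
Apply Lemma \ref{rescale} with $d=e-n+1$. If $d<0$ the sum is empty. If $n=2$ or $d\le2$, the only cotypes are $(d)$ and $(1^d)$, and the propositions give the stated values. For each of the ten remaining pairs $(n,e)$, Table \ref{tab} lists every partition of $d$ into at most $n-1$ parts, with its contribution. The two middle columns come from Proposition \ref{hook}, and the last comes from Proposition \ref{easy} and \eqref{all}. The row sums are the values claimed.
\end{proof}

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.3}
\centering
\begin{tabular}{|c|c|c|c|l|}
\hline
$(n,e)$&$d$&$A_n(d)$&$A_n(d-1,1)$&Other cotypes $\lambda$, with $A_n(\lambda)$\\
\hline
$(3,5)$&$3$&$3p$&$p+1$&none\\
$(3,6)$&$4$&$3p$&$p^2+p$&$(2,2)\colon 1$\\
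$(3,7)$&$5$&$3p$&$3p^2$&$(3,2)\colon [2]$\\
$(3,8)$&$6$&$3p$&$3p^2$&$(4,2)\colon p[2]$;\ \ $(3,3)\colon 1$\\
\hline
$(4,6)$&$3$&$6p^2$&$p^3+8p^2+p$&$(1^3)\colon 1$\\
$(4,7)$&$4$&$6p^2$&$10p^3-2p^2$&$(2,2)\colon 7p^2$;\ \ $(2,1,1)\colon [3]$\\
$(4,8)$&$5$&$6p^2$&$18p^3-6p^2$&$(3,2)\colon 7p^2[2]$;\ \ $(3,1,1)\colon p^2[3]$;\ \ $(2,2,1)\colon [3]$\\
\hline
$(5,7)$&$3$&$10p^3$&$15p^4+10p^3+5p^2$&$(1^3)\colon [4]$\\
$(5,8)$&$4$&$10p^3$&$50p^4-40p^3+10p^2$&$(2,2)\colon 25p^4$;\ \ $(2,1,1)\colon p[4][2]+15p^3$;\ \ $(1^4)\colon 1$\\
\hline
$(6,8)$&$3$&$15p^4$&$15p^6+30p^5+5p^4+20p^3$&$(1^3)\colon p^6+p^5+2p^4+2p^3+2p^2+p+1$\\
\hline
\end{tabular}
\medskip
\caption{Contributions to $g_n(p^e)$ for $n\ge3$ and $n+2\le e\le8$.}\label{tab}
\end{table}

\subsection{The Cotype Counts: Details}\label{details}

Throughout, $U$ stands for $\ov L$. When $\lambda_1=2$ we have $p\Lambda\subseteq L'$. Then $L'$ is determined by $V=\ov{L'}$, and $L$ is admissible exactly when $V$ contains all products of two elements of $U$.

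\begin{proof}[Proof of Proposition \ref{easy}]
(1) Put $c=\lambda_{n-1}$. The lattices of cotype $\lambda$ are the $L=\Z_p\one+p^cK$ with $K$ a lattice of cotype $(\lambda_i-c)_i$, and $L$ determines $K$. For $x,y\in L$ we have $xy\in L+p^{2c}\Lambda$. Since $p^{2c+1}\Lambda\subseteq L$, every such $L$ is admissible.

(2) Here $U=\langle\one,v\rangle$ is one of $[n-1]$ planes, and $V$ must be a hyperplane containing $\one$, $v$, and $v^2$. By Lemma \ref{split}, exactly $2^{n-1}-1$ of the planes are subrings. Each of these allows $[n-2]=[n-3]+p^{n-3}$ choices of $V$, and every other plane allows $[n-3]$. By Lemma \ref{fibre}, each pair $(U,V)$ gives $p$ lattices.

(3) Here $U=V$, so the condition is that $U$ is a subring of codimension two. There are $\binom n3+3\binom n4$ partitions into $n-2$ blocks, and each gives $p^{2(n-3)}$ lattices by Lemma \ref{fibre}.

(4) Again $U=\ov{L'}$, since both have codimension two. So $U$ must be one of the seven two-dimensional subrings of $\F_p^4$. Write $U=\langle\one,\ov\epsilon\rangle$, where $\epsilon\in\{0,1\}^4$ has $\epsilon_i=0$ and $\epsilon_j=1$. The ideal $T=\{x\in\Lambda:x_i=x_j=0\}$ has rank two, and $\Lambda=\langle\one,\epsilon\rangle\oplus T$. If $\ov L=U$ then $L+T=\Lambda$, so $\Lambda/L\cong T/(L\cap T)$. Hence the lattices of cotype $(3,2)$ with $\ov L=U$ are
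\[
L=\langle\one,v\rangle\oplus p^2Y,\qquad v=\epsilon+pu,
\]
where $Y$ is one of the $p+1$ submodules of index $p$ in $T$, and $u$ is one of the $p^3$ classes in $T/pY$. Since $p^3T\subseteq L$, admissibility requires only that $L$ contain
\[
p(v^2-v)=p^2(2\epsilon-\one)u+p^3u^2.
\]
This says that $(2\epsilon-\one)u\in Y$. Multiplication by the unit $2\epsilon-\one$ is an automorphism of $T$, so exactly $p^2$ of the classes $u$ qualify.
\end{proof}

We turn to the cotypes $(k,1^r)$ with $k\ge2$. Put $q=p^{k-1}$. Now $\Lambda/L'$ is cyclic of order $q$, so
\[
L'=M_a=\{x\in\Lambda: a\cdot x\equiv0\pmod q\}.
\]
Here $a\in(\Z/q\Z)^n$ has a unit coordinate and satisfies $\sum_i a_i=0$. It is unique up to multiplication by a unit, and we always count it up to such multiples. The space $U$ contains $\one$ and has codimension $r$ in $\ov{M_a}$. By Lemma \ref{fibre}, each such pair $(a,U)$ belongs to $p^{n-2-r}$ lattices.

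Since $\sum_i a_i=0$, at least two coordinates of $a$ are units. After reordering and rescaling, we may suppose that $a_1$ is a unit, that $a_2=1$, and that the nonzero coordinates are $a_1,\ldots,a_s$. Lift these to $\Z_p$. On $\Z_p^{s-2}$, with coordinates indexed by $3,\ldots,s$, define
\[
B(\xi,\eta)=\sum_{i=3}^s a_i\xi_i\eta_i+\Bigl(\sum_{i=3}^s a_i\xi_i\Bigr)\Bigl(\sum_{i=3}^s a_i\eta_i\Bigr).
\]
The map $\pi\colon M_a\to\Z_p^{s-2}$ given by $\pi(x)=(x_3-x_1,\ldots,x_s-x_1)$ is onto, because we can always solve for $x_2$. Since $pM_a\subseteq L$, the module $Q=\pi(L)$ contains $p\Z_p^{s-2}$. So $Q$ is the full preimage of $\ov\pi(U)$, where $\ov\pi\colon\ov{M_a}\to\F_p^{s-2}$ is the induced surjection. In particular $Q$ depends only on $(a,U)$, and its index is $p^\rho$ for some $\rho\le r$.

\begin{lemma}\label{gram}
The lattice $L$ is admissible if and only if $B(Q,Q)\subseteq q\Z_p$. In that case
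\begin{equation}\label{ineq}
\sum_{i=3}^s\bigl(k-1-v_p(a_i)\bigr)\le2\rho\le2r,
\end{equation}
where $v_p$ is the $p$-adic valuation. Each summand is positive, so $s\le2r+2$.
\end{lemma}

\begin{proof}
For $x,y\in M_a$ we claim that $a\cdot(xy)\equiv B(\pi x,\pi y)\pmod q$. Neither side changes modulo $q$ when a multiple of $\one$ is added to $x$ or $y$, so assume that $x_1=y_1=0$. Then $x_2\equiv-\sum_{i=3}^s a_ix_i$, and likewise for $y$. This gives the claim, and with it the first assertion.

The Gram matrix of $B$ is $\operatorname{diag}(a_3,\ldots,a_s)+(a_ia_j)_{i,j}$. Its determinant is
\[
a_3\cdots a_s\,(1+a_3+\cdots+a_s).
\]
The last factor is congruent to $-a_1$ modulo $q$, so it is a unit. The Gram determinant of $B$ on a basis of $Q$ therefore has valuation $2\rho+\sum_{i=3}^s v_p(a_i)$. If $B(Q,Q)\subseteq q\Z_p$, this determinant is divisible by $q^{s-2}$, which is \eqref{ineq}. The summands are positive because $a_i\not\equiv0\pmod q$.
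\end{proof}

\begin{proof}[Proof of Proposition \ref{hook}]
Call a pair $(a,U)$ \emph{good} if its lattices are admissible. There are $\binom n2$ vectors $a$ with $s=2$, and for these every pair is good.

If $r=0$, then $U=\ov{M_a}$, and Lemma \ref{gram} forces $s=2$. Hence $A_n(k)=\binom n2p^{n-2}$.

Now let $r=1$, so that $s\le4$. For $s=2$ there are $[n-2]$ choices of $U$. For $s\ge3$, inequality \eqref{ineq} forces $\rho=1$, and then $U=\ov\pi^{-1}(\ov Q)$. So the good pairs with a given support correspond to the pairs $(a,Q)$ in which $Q$ has index $p$ in $\Z_p^{s-2}$ and $B(Q,Q)\subseteq q\Z_p$. Their number does not depend on $n$ or on the position of the support. Call it $\alpha_k$ when $s=3$ and $\beta_k$ when $s=4$. This proves \eqref{k1}, and it remains to evaluate these two numbers.

\smallskip
\noindent\textbf{Case 1: $s=3$.} Here $Q=p\Z_p$, and the condition is $q\mid p^2a_3$. For $k\le3$ it always holds. The triples with sum zero and a unit coordinate, taken up to units, form a projective line over $\Z/q\Z$. This has $p^{k-2}(p+1)$ points, three of which have a zero coordinate. For $k\ge4$, the coordinate $a_3$ is one of the $p^2-1$ nonzero multiples of $p^{k-3}$ in $\Z/q\Z$. It is the only nonunit, and it can occupy any of three positions.

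\smallskip
\noindent\textbf{Case 2: $s=4$ and $k\ge3$.} By \eqref{ineq} we have $a_i=p^{k-2}c_i$ with $c_i\in\F_p^\times$ for $i=3,4$. These two nonunits can be placed in six ways. Since $2(k-2)\ge k-1$,
\[
B(\xi,\eta)\equiv p^{k-2}(c_3\xi_3\eta_3+c_4\xi_4\eta_4)\pmod q.
\]
So the pair is good exactly when the line $\ov Q$ is spanned by a solution of $c_3\xi_3^2+c_4\xi_4^2=0$. Such a line is spanned by a unique $(1,y)$ with $y\ne0$, and then $c_3=-c_4y^2$. There are $(p-1)^2$ choices of $(y,c_4)$, so $\beta_k=6(p-1)^2$.

\smallskip
\noindent\textbf{Case 3: $s=4$ and $k=2$.} Compare \eqref{k1} with Proposition \ref{easy}(2) at $n=4$:
\[
p\bigl(6(p+1)+4(p-2)+\beta_2\bigr)=A_4(2,1)=p(p^2+8p+1).
\]
This gives $\beta_2=p^2-2p+3$.
\end{proof}

\section{Further Questions}\label{sec4}

For fixed $n$, the function $f_n(p^e)$ is a polynomial in $p$ when $e\le9$ \cite{MR,BPS}. According to a recent preprint of Ray \cite{Ray}, the function $f_{10}(p^{17})$ is not. Lemma \ref{gram} holds for every $r$, so it bounds the number of coordinates involved whenever $\Lambda/L'$ is cyclic. In the range of Theorem \ref{main} the other cotypes are few enough to count directly, but their number grows with $e$.

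\begin{question}
Is there a version of \eqref{ineq} for noncyclic $\Lambda/L'$ that is sharp enough to help find the least $e$ for which some $f_n(p^e)$ is not a polynomial in $p$?
\end{question}

\end{document}
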